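\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[total={148mm,208mm]}{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{The equivalence of discrete, continuous and hybrid universality follows from the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
In 2023 Andersson showed that the continuous, discrete and hybrid forms of Voronin universality are equivalent. We give a short proof, in which one application of Dirichlet's box principle yields the discrete form and both hybrid forms at once. The frequencies in the hybrid forms need not be linearly independent, and for meromorphic functions Mergelyan's theorem is not needed. The same proof covers strong and mixed joint universality, as well as universality in short intervals.
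\end{abstract}

\section{Introduction}

Voronin \cite{Voronin} discovered in 1975 that the shifts $\zeta(s+it)$ of the Riemann zeta-function approximate every zero-free analytic function on a small disc around $s=3/4$. After the work of Gonek \cite{Gonek} and Bagchi \cite{Bagchi}, the theorem is stated for compact subsets of the strip $1/2<\Re(s)<1$ with connected complement, and asserts that the successful $t$ have positive lower density. In the discrete version, due to Reich \cite{Reich}, $t$ is confined to an arithmetic progression $\alpha\Z$. In the hybrid version, which goes back to Gonek, finitely many phases $\lambda_j^{-it}$ must also be close to prescribed values. Accounts of these results and their many relatives are given in \cite{Steuding} and \cite{Matsumoto}.

For a long time each version had its own proof. Sourmelidis \cite{Sourmelidis} linked the continuous and discrete versions through a theorem of Conejero, M\"uller and Peris \cite{CMP} in linear dynamics, assuming the Riemann hypothesis in the zero-free case. Andersson \cite[Theorem 1]{Andersson} then showed that all the versions are equivalent, for any function and without any such hypothesis. His proof, the simplest earlier one that we know, has three parts. In the main part he applies continuous universality on a two-parameter array of translates of an enlarged compact set. The first parameter runs through a progression built to bring $t$ close to $\alpha\Z$. The second corrects the phases, by a uniform form of Kronecker's theorem. A double count then converts measure into cardinality. The other two parts lead from the discrete statements back to the continuous ones.

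The purpose of this note is to show that the arithmetic construction can be dropped. Moving the compact set translates the successful shifts, so it is enough to solve a \emph{homogeneous} Diophantine problem, and for this Dirichlet's box principle suffices. We sort the real numbers into finitely many boxes, pick one representative from each, and subtract from $t$ the representative of its box. This handles the progression and the phases together, and the continuous and discrete hybrid statements together. The density bound becomes a covering by finitely many translates. Kronecker's theorem appears only when we compare our definitions with the usual ones.

Several ingredients are borrowed. Enlarging the compact set, and repeating the target function on disjoint translates of it, are ideas from \cite{Andersson}, as is the easy implication $2)\to1)$ below. Subtracting two numbers in the same box is Dirichlet's argument \cite[Chapter XI]{HW}. Cutting a set of positive lower density into finitely many pieces and translating each piece is a familiar step in linear dynamics, see \cite[Lemma 6.29]{BM} and \cite[Section 3]{BC}. In \cite{BC} the translations are supplied by an extension of a theorem of Shkarin \cite{Shkarin}. We use no result of that kind.

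\section{Zero-free universality}

Let $S=\{s\in\C:\sigma_1<\Re(s)<\sigma_2\}$, where $-\infty\le\sigma_1<\sigma_2\le\infty$, and let $Z:S\to\C\cup\{\infty\}$ be any function. An \emph{approximation set} is a set
\[
 E(K,f,\varepsilon)=\Big\{t\in\R:\sup_{s\in K}|Z(s+it)-f(s)|<\varepsilon\Big\},
\]
where $\varepsilon>0$, the set $K\subset S$ is non-empty and compact with connected complement, and $f$ is continuous and zero-free on $K$ and analytic in its interior. A \emph{Bohr set} is a set
\begin{equation}\label{bohr}
 B=\Big\{t\in\R:\max_{1\le j\le k}|\lambda_j^{-it}-a_j|<\eta\Big\},
\end{equation}
where $\eta>0$, $\lambda_j>0$ and $|a_j|=1$. For $X\subset\R$ and $\alpha>0$ we write\footnote{We take $\meas$ to be Lebesgue outer measure, so that nothing has to be assumed about $Z$. If $Z$ is meromorphic, the approximation sets are open.}
\[
 d(X)=\liminf_{T\to\infty}\frac{\meas(X\cap[0,T])}{T},\qquad
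 d_\alpha(X)=\liminf_{N\to\infty}\frac{\#\{1\le n\le N:n\alpha\in X\}}{N}.
\]

\begin{defn}\label{def1}
$Z$ is \emph{continuously universal} if $d(E)>0$ for every approximation set $E$.
\end{defn}

\begin{defn}\label{def2}
$Z$ is \emph{$\alpha$-discretely universal} if $d_\alpha(E)>0$ for every approximation set $E$.
\end{defn}

\begin{defn}\label{def3}
$Z$ is \emph{continuously hybrid universal} if $d(E\cap B)>0$ for every approximation set $E$ and every non-empty Bohr set $B$.
\end{defn}

\begin{defn}\label{def4}
$Z$ is \emph{$\alpha$-discretely hybrid universal} if $d_\alpha(E\cap B)>0$ for every approximation set $E$ and every Bohr set $B$ that meets $\alpha\Z$.
\end{defn}

The last two definitions admit every Bohr set for which the conclusion could possibly hold. In particular they contain the usual cases. Indeed, by Kronecker's theorem \cite[Chapter XXIII]{HW}, the set \eqref{bohr} is non-empty if $\log\lambda_1,\dots,\log\lambda_k$ are linearly independent over $\Q$, and it meets $\alpha\Z$ if $2\pi/\alpha,\log\lambda_1,\dots,\log\lambda_k$ are. The hybrid properties restricted to these cases follow from ours and imply those of Definitions \ref{def1} and \ref{def2} respectively, so Theorem \ref{thm1} holds for them as well.

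There is a slip at this point in \cite[Definition 4]{Andersson}, which asks only that the $\log\lambda_j$ be independent and that each $\pi^{-1}\alpha\log\lambda_j$ be irrational. This allows $\log\lambda_1=2\pi\sqrt2/\alpha$ and $\log\lambda_2=2\pi(\sqrt2+1)/\alpha$. Then $\lambda_1^{-it}=\lambda_2^{-it}$ on $\alpha\Z$, so $B$ misses $\alpha\Z$ when $a_1=1$, $a_2=-1$ and $\eta=1$. Read literally, that definition is therefore satisfied by no function. Definition \ref{def4} discards the impossible cases and keeps all the others.

\begin{thm}[Andersson]\label{thm1}
The following six properties of $Z$ are equivalent.
\begin{enumerate}
 \item $Z$ is continuously universal.
 \item $Z$ is $\alpha$-discretely universal for some $\alpha>0$.
 \item $Z$ is $\alpha$-discretely universal for all $\alpha>0$.
 \item $Z$ is continuously hybrid universal.
 \item $Z$ is $\alpha$-discretely hybrid universal for some $\alpha>0$.
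 \item $Z$ is $\alpha$-discretely hybrid universal for all $\alpha>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\R$ is a Bohr set, we have $4)\to1)$, $6)\to5)\to2)$ and $6)\to3)\to2)$. So it is enough to derive $1)$ from $2)$, and $4)$ and $6)$ from $1)$.

Fix $E=E(K,f,\varepsilon)$. Choose $g$, analytic near $K$, so close to $f$ that $|g-f|<\varepsilon/2$ and $g\ne0$ on $K$. If $Z$ is meromorphic, then under $1)$ or $2)$ a shift of $Z$ will do. In general Mergelyan's theorem\footnote{A function that is continuous on a compact set with connected complement, and analytic in its interior, is a uniform limit of polynomials on that set \cite[Theorem 20.5]{Rudin}.} gives a polynomial. Let $L\subset S$ be a compact neighbourhood of $K$ with connected complement, on which $g$ is analytic and zero-free.\footnote{Let $L_r$ be the complement of the unbounded component of $\{s:\operatorname{dist}(s,K)>r\}$. Every point outside $K$ is joined to infinity by a path missing $K$, so the compact sets $L_r$ decrease to $K$ as $r\to0$. Take $L=L_r$ with $r>0$ small.} By uniform continuity, if $\delta>0$ is small enough, then $s+i\tau\in L$ and $|g(s+i\tau)-f(s)|<\varepsilon/2$ for all $s\in K$ and $\tau\in[-\delta,\delta]$. The triangle inequality now gives
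\begin{equation}\label{thick}
 E_0+[-\delta,\delta]\subset E,\qquad\text{where}\qquad E_0=E(L,g,\varepsilon/2).
\end{equation}

\medskip
\noindent{\bf $2)\to1)$. From discrete to continuous universality:}
Take $\delta<\alpha/2$. By \eqref{thick}, $E$ contains the disjoint intervals $[n\alpha-\delta,n\alpha+\delta]$ with $n\alpha\in E_0$. Hence $d(E)\ge2\delta\alpha^{-1}d_\alpha(E_0)>0$.

\medskip
\noindent{\bf $1)\to4),\,6)$. From continuous to hybrid universality:}
Let $G$ be $\R$ or $\alpha\Z$, and let $[t]$ be the largest element of $G$ not exceeding $t$. Suppose that the Bohr set \eqref{bohr} contains a point $b\in G$. Take $\delta$ so small that also $|\lambda_j^{-ib}-a_j|+\delta<\eta$ for all $j$. The points
\[
 P(t)=\big(t-[t],\ \lambda_1^{-i[t]},\ \dots,\ \lambda_k^{-i[t]}\big),\qquad t\in\R,
\]
lie in a bounded subset of $\R\times\C^k$, which we cover by finitely many boxes of diameter less than $\delta$. For each box that $P(t)$ visits at arbitrarily large times, choose one time of visit. This gives numbers $u_1,\dots,u_m$ such that, for every large $t$, the point $P(t)$ shares a box with some $P(u_l)$.

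We can choose the $u_l$ as far apart as we please, and we do so in such a way that the sets $L+i(b-u_l)$ lie inside disjoint closed discs. Their union then has connected complement.\footnote{The plane with the open discs removed is connected, and any other point of the complement can be joined, within its disc and avoiding the translate of $L$, to the boundary circle.} Therefore
\[
 V=\{t\in\R:\ t+b-u_l\in E_0\ \text{ for } l=1,\dots,m\}
\]
is an approximation set: its compact set is this union, and its target is $g(s-i(b-u_l))$ on the $l$th piece. By $1)$ we have $d(V)>0$.

Let $t\in V$ be large, let $P(t)$ share a box with $P(u_l)$, and put
\[
 x=[t]+b-[u_l]\in G.
\]
The first coordinate of $P$ shows that $x$ is within $\delta$ of $t+b-u_l\in E_0$, so $x\in E$ by \eqref{thick}. The other coordinates show that
\[
 |\lambda_j^{-ix}-\lambda_j^{-ib}|=|\lambda_j^{-i[t]}-\lambda_j^{-i[u_l]}|<\delta,
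\]
so $x\in B$. Since $b-[u_l]\in G$, the number $t+b-[u_l]$ rounds down to $x$, and so it lies in
\[
 A=\{y\in\R:[y]\in E\cap B\}.
\]
Thus $m$ fixed translates of $A$ cover all large elements of $V$. It follows that
\begin{equation}\label{cover}
 \meas(V\cap I)\le m\meas(A\cap I)+O(1)
\end{equation}
uniformly over bounded intervals $I\subset[0,\infty)$, and hence $d(A)\ge d(V)/m>0$. If $G=\R$, then $A=E\cap B$, and we have $4)$. If $G=\alpha\Z$, then $A$ is the union of the intervals $[n\alpha,(n+1)\alpha)$ with $n\alpha\in E\cap B$, so $d(A)=d_\alpha(E\cap B)$, and we have $6)$.
\end{proof}

\section{Strong universality}

The strong versions of Definitions \ref{def1}--\ref{def4} are obtained by allowing the target $f$ of an approximation set to have zeros. The next result is \cite[Theorem 2]{Andersson}.

\begin{thm}\label{thm2}
The strong versions of the six properties in Theorem \ref{thm1} are equivalent.
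\end{thm}

\begin{proof}
In the proof of Theorem \ref{thm1}, omit the requirement that $g$ be zero-free.
\end{proof}

\section{Mixed and joint universality}

Now let $Z=(Z_1,\dots,Z_{p+q})$ and $f=(f_1,\dots,f_{p+q})$ be vectors, and measure $Z(s+it)-f(s)$ in the maximum norm. The $(p,q)$-mixed versions of Definitions \ref{def1}--\ref{def4} require $f_1,\dots,f_p$ to be zero-free and allow the other components to vanish. Joint universality is the case $q=0$. We recover \cite[Theorem 3]{Andersson}.

\begin{thm}\label{thm3}
The $(p,q)$-mixed versions of the six properties in Theorem \ref{thm1} are equivalent.
\end{thm}

\begin{proof}
In the proof of Theorem \ref{thm1}, choose $g$ one component at a time, and let ``zero-free'' refer to each of the first $p$ components.
\end{proof}

\section{Universality in short intervals}

Laurin\v cikas \cite{Laurincikas} showed that every approximation set of $\zeta$ in the strip $1/2<\Re(s)<1$ has positive lower density in the intervals $[T,T+H]$, provided that $T^{1/3}(\log T)^{26/15}\le H\le T$. Our proof applies to any family of intervals whose lengths tend to infinity.

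\begin{thm}\label{thm4}
Let $I_T\subset[0,\infty)$ be bounded intervals, indexed by the positive reals or the positive integers, with lengths $|I_T|\to\infty$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} remain true with the densities
\[
 d(X)=\liminf_{T\to\infty}\frac{\meas(X\cap I_T)}{|I_T|},\qquad
 d_\alpha(X)=\liminf_{T\to\infty}\frac{\alpha\,\#(X\cap\alpha\Z\cap I_T)}{|I_T|}.
\]
\end{thm}

\begin{proof}
Densities were compared in three places. The bound $d(A)\ge d(V)/m$ follows from \eqref{cover} with $I=I_T$. The relations $d(E)\ge2\delta\alpha^{-1}d_\alpha(E_0)$ and $d(A)=d_\alpha(E\cap B)$ came from counting disjoint intervals of fixed length, and the endpoints of $I_T$ affect these counts by only $O(1)$.
\end{proof}

With $I_T=[T,T+\omega(T)]$ this is a corrected form of \cite[Theorem 5]{Andersson}, and it needs no condition on $\omega$ besides $\omega(T)\to\infty$. The correction is that we place the shift $n\alpha$ in the short interval, while \cite{Andersson} places the index $n$ there. The following example shows that the change is necessary. Take $\omega(T)=\sqrt T$ and, in the strip $1/2<\Re(s)<1$,
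\[
 Z(s)=\zeta(s)+e^{w\sin w},\qquad w=100\sqrt{-is},
\]
with the principal square root. Uniformly for $s$ in a compact set, as $t\to\infty$,
\[
 |Z(s+it)-\zeta(s+it)|=\exp\big(100\sqrt t\,\sin(100\sqrt t)+O(1)\big).
\]
For large $T$ the interval $[T,T+\sqrt T]$ contains an interval of length $\gg\sqrt T$ on which $\sin(100\sqrt t)\le-1/2$. So $Z$ is continuously universal in $[T,T+\sqrt T]$, by the theorem of Laurin\v cikas. But if $\alpha=10^{-4}$ and $N=\lceil(2\pi\nu+\pi/2)^2\rceil$ with $\nu$ a large integer, then $\sin(100\sqrt{n\alpha})=\sin\sqrt n\ge1/2$ for all $n\in[N,N+\sqrt N]$. Since $\zeta$ grows at most polynomially, none of these $n\alpha$ lies in a given approximation set.

\begin{thebibliography}{99}

\bibitem{Andersson}
J.~Andersson, Discrete universality, continuous universality and hybrid universality are equivalent, arXiv:2310.03619, 2023.

\bibitem{Bagchi}
B.~Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, PhD thesis, Indian Statistical Institute, Calcutta, 1981.

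\bibitem{BC}
F.~Bayart and G.~Costakis, Hypercyclic operators and rotated orbits with polynomial phases, arXiv:1304.0176, 2013.

\bibitem{BM}
F.~Bayart and \'E.~Matheron, \emph{Dynamics of Linear Operators}, Cambridge Tracts in Math. 179, Cambridge University Press, 2009.

\bibitem{CMP}
J.~A.~Conejero, V.~M\"uller and A.~Peris, Hypercyclic behaviour of operators in a hypercyclic $C_0$-semigroup, \emph{J. Funct. Anal.} 244 (2007), 342--348.

\bibitem{Gonek}
S.~M.~Gonek, \emph{Analytic properties of zeta and $L$-functions}, PhD thesis, University of Michigan, 1979.

\bibitem{HW}
G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{Laurincikas}
A.~Laurin\v cikas, Universality of the Riemann zeta-function in short intervals, \emph{J. Number Theory} 204 (2019), 279--295.

\bibitem{Matsumoto}
K.~Matsumoto, A survey on the theory of universality for zeta and $L$-functions, in \emph{Number Theory: Plowing and Starring through High Wave Forms}, World Scientific, 2015, 95--144.

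\bibitem{Reich}
A.~Reich, Werteverteilung von Zetafunktionen, \emph{Arch. Math.} 34 (1980), 440--451.

\bibitem{Rudin}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Shkarin}
S.~Shkarin, Universal elements for non-linear operators and their applications, \emph{J. Math. Anal. Appl.} 348 (2008), 193--210.

\bibitem{Sourmelidis}
A.~Sourmelidis, Continuous and discrete universality of zeta-functions: Two sides of the same coin?, arXiv:2308.07031, 2023.

\bibitem{Steuding}
J.~Steuding, \emph{Value-Distribution of $L$-Functions}, Lecture Notes in Math. 1877, Springer, 2007.

\bibitem{Voronin}
S.~M.~Voronin, Theorem on the ``universality'' of the Riemann zeta-function, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 39 (1975), 475--486.

\end{thebibliography}

\end{document}
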